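\documentclass[10pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}

\def\epsilon{\varepsilon}
\def\phi{\varphi}
\newcommand{\Curr}{\operatorname{Curr}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Cyl}{\operatorname{Cyl}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\cvn}{\mathrm{cv}_N}
\newcommand{\cvv}{\mathrm{cv}_N^1}
\newcommand{\cvve}{\mathrm{cv}_{N,\epsilon}^1}
\newcommand{\cvnbar}{\overline{\mathrm{cv}}_N}

\title[Patterson-Sullivan currents and averaging over shadows]{Patterson-Sullivan currents, averaging over shadows and extremal Lipschitz distortion in Outer space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof, with explicit constants, of the theorem of Kapovich and Lustig comparing Patterson-Sullivan currents with the Lipschitz metric on Outer space. The argument also shows that the infimal ratio of generic to extremal stretching for automorphisms of $F_N$ is asymptotic to $1/N$, and equals $1/3$ for $N=2$.
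\end{abstract}

\maketitle

\section{Introduction}

Let $F_N$ be the free group of rank $N\ge 2$. The points of the \emph{unprojectivized Outer space} $\cvn$ of Culler and Vogtmann~\cite{CV} are the metric trees on which $F_N$ acts freely, discretely and minimally by isometries. Such a tree $T$ is determined by its translation length function $\|\cdot\|_T$, and the non-zero pointwise limits of these functions form the closure $\cvnbar$. Write $\cvv$ for the set of $T\in\cvn$ of covolume $1$. Its \emph{$\epsilon$-thick part} $\cvve$ is defined by the condition that $\|w\|_T\ge\epsilon$ for all $w\neq 1$, and is empty unless $\epsilon\le 1$.

There are two natural ways to measure how much a tree $S\in\cvnbar$ stretches a tree $T\in\cvn$. The worst case is recorded by the \emph{extremal Lipschitz distortion}
\[
\Lambda(T,S)=\sup_{w\ne 1}\frac{\|w\|_S}{\|w\|_T},
\]
whose logarithm, for $T,S\in\cvv$, is the \emph{asymmetric Lipschitz distance} $d_L(T,S)$; see~\cite{FM}. The average case is recorded by the intersection number $\langle S,\mu_T\rangle$, where $\mu_T$ is the \emph{Patterson-Sullivan current} of $T$, scaled so that $\langle T,\mu_T\rangle=1$. Kapovich and Lustig~\cite[Theorem~1.1]{KL15} proved that for $T\in\cvve$ the ratio of these two quantities lies between positive constants depending only on $N$ and $\epsilon$. We give a direct proof of their theorem, in the following effective form.

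\begin{thm}\label{thm:main}
Let $N\ge 2$ and $0<\epsilon\le 1$, and put $\delta=\epsilon\,(2N)^{-8N/\epsilon}$. Then for all $T\in\cvve$ and $S\in\cvnbar$,
\[
\delta\le\frac{\langle S,\mu_T\rangle}{\Lambda(T,S)}\le 1 .
\]
In particular, $\left|\log\langle S,\mu_T\rangle-d_L(T,S)\right|\le\log(1/\delta)$ for all $T\in\cvve$ and $S\in\cvv$.
\end{thm}

The proof in~\cite{KL15} is a compactness argument. It uses the compactness of the projectivization of $\cvnbar$, the continuity of $\Lambda$ (obtained from candidate loops), and the continuity of $T\mapsto\mu_T$, which is the main result of Kapovich and Nagnibeda~\cite{KN}. Its deepest ingredient is that $\langle S,\mu_T\rangle>0$ for every $S\in\cvnbar$. This comes from the characterization of zero intersection number in~\cite{KL10}, whose proof involves dual laminations, bounded backtracking, and separate treatments of trees with dense orbits, discrete trees and mixed trees. A recent related estimate of Kapovich~\cite{Ka26}, for currents near a given filling current, takes this kind of positivity as its hypothesis.

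None of these ingredients is used here, and the positivity of $\langle S,\mu_T\rangle$ comes out as a consequence. Instead we treat one edge of a tree $S\in\cvn$ at a time. An edge splits $\partial F_N$ into two sets $U$ and $V$. Label each vertex of $T$ by the proportion of its shadow that lies in $U$. Along any line from $U$ to $V$ the label must drop from $1$ to $0$. On the other hand, $\mu_T$ is locally a product measure, so every change of label accounts for a proportional share of $\mu_T(U\times V)$. Comparing these two facts bounds the number of times any loop crosses the given edge. No information about the trees in $\cvnbar\smallsetminus\cvn$ is required, beyond the fact that $\langle S,\mu_T\rangle$ is defined for them by continuous extension.

Extending a boundary function by averaging over shadows is a known device. It appears in the comparison of $\ell_p$-cohomology with Besov spaces by Bourdon and Pajot~\cite{BP}, and in the trace and extension theorems for trees of Bj\"orn, Bj\"orn, Gill and Shanmugalingam~\cite{BBGS}. Lemma~\ref{lem:key} below is an $\ell_1$ estimate of the same kind, which we prove from scratch. For free group automorphisms, the earlier work closest in spirit is that of Francaviglia~\cite{Fra}, who used boundary measures to show that only finitely many outer automorphisms keep the length of such a current below a given bound.

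The argument is efficient enough to answer part of a question from~\cite{KL15}. Let $A$ be a free basis of $F_N$ and let $\|\cdot\|_A$ denote cyclically reduced length. The \emph{extremal} and \emph{generic stretching factors} of $\phi\in\Out(F_N)$ are
\[
\Lambda_A(\phi)=\sup_{w\ne1}\frac{\|\phi(w)\|_A}{\|w\|_A},\qquad
\lambda_A(\phi)=\lim_{n\to\infty}\frac{\|\phi(w_n)\|_A}{n}.
\]
Here $w_n$ is the prefix of length $n$ of a uniformly random infinite reduced word, and the limit exists and is constant almost surely~\cite{KKS}. Put $\rho_N=\inf_\phi\lambda_A(\phi)/\Lambda_A(\phi)$. Kapovich and Lustig showed that $0<\rho_N\le 2/(N+1)$, and asked for the precise asymptotics of $\rho_N$ and for its values in small rank.

\begin{thm}\label{thm:rho}
For every $N\ge2$,
\[
\frac1N\left(1-\frac1{2N-1}\right)\le\rho_N\le\frac1N\left(1-\frac1{(N-1)(2N-1)}\right).
\]
In particular, $\rho_2=1/3$ and $\lim_{N\to\infty}N\rho_N=1$.
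\end{thm}

\section{Preliminaries}

\subsection{Trees}

We give each $T\in\cvn$ the simplicial structure in which all vertices have degree at least $3$. In the graph $T/F_N$ we have $\sum_v(\deg v-2)=2N-2$, so there are at most $2N-2$ vertices, each of degree at most $2N$. The space of ends of $T$ is canonically identified with $\partial F_N$, and $[\xi,\zeta]$ denotes the line joining distinct ends $\xi$ and $\zeta$.

An oriented edge $e$ of $T$ has length $\ell(e)$ and reverse $\bar e$. Let $H(e)\subseteq\partial F_N$ be the compact open set of endpoints of geodesic rays that begin with $e$. Then $\partial F_N=H(\bar e)\sqcup H(e)$, and the \emph{cylinder}
\[
\Cyl(e)=H(\bar e)\times H(e)
\]
consists of the oriented lines that traverse $e$. A \emph{turn} is a pair $(e,f)$ of distinct oriented edges with the same origin.

\subsection{Geodesic currents and the intersection form}

A \emph{geodesic current} is a locally finite positive Borel measure on the set of pairs of distinct points of $\partial F_N$ that is invariant under $F_N$ and under the flip $(\xi,\zeta)\mapsto(\zeta,\xi)$. The space $\Curr(F_N)$ of currents carries the weak-$*$ topology. Each $w\ne1$ has a \emph{counting current} $\eta_w$. For an edge $e$ of any $T\in\cvn$, the value $\eta_w(\Cyl(e))$ is the number of times the immersed circuit representing $w$ in $T/F_N$ crosses the image of $e$, in either direction. The positive multiples of counting currents are dense in $\Curr(F_N)$. See~\cite{Ka06} for these facts.

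For $S\in\cvn$, let $E_S$ consist of one oriented lift of each unoriented edge of $S/F_N$. The \emph{intersection form} is given by
\begin{equation}\label{eq:form}
\langle S,\mu\rangle=\sum_{e\in E_S}\ell(e)\,\mu(\Cyl(e)).
\end{equation}
It has a unique continuous extension to $\cvnbar\times\Curr(F_N)$~\cite{KL09}, and this extension is the definition of $\langle S,\mu\rangle$ for the remaining trees $S$. The form is homogeneous in each variable, and $\langle S,\eta_w\rangle=\|w\|_S$.

\subsection{Patterson-Sullivan currents}

We recall the standard construction; see~\cite{Coo,Fur} and~\cite[Sections~1 and~3]{KN}. The \emph{volume entropy} of $T\in\cvn$ is
\[
h=\lim_{R\to\infty}\frac1R\log\#\{g\in F_N: d(x,gx)\le R\},
\]
where $x\in T$ is arbitrary. The \emph{Patterson-Sullivan measures} $(m_x)_{x\in T}$ are finite measures of full support on $\partial F_N$. They are determined, up to a common factor, by the conditions
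\begin{equation}\label{eq:conf}
m_{gx}(gE)=m_x(E),\qquad \frac{dm_x}{dm_y}(\xi)=\exp\bigl(-hB_\xi(x,y)\bigr),
\end{equation}
where $g\in F_N$, the set $E$ is Borel, and $B_\xi(x,y)=\lim_{z\to\xi}\bigl(d(x,z)-d(y,z)\bigr)$. The \emph{Patterson-Sullivan current} $\mu_T$ is the unique current in the measure class of $m_x\times m_x$ with $\langle T,\mu_T\rangle=1$. For a suitable choice of the common factor,
\begin{equation}\label{eq:PS}
d\mu_T(\xi,\zeta)=\exp\bigl(2h\,d(x,[\xi,\zeta])\bigr)\,dm_x(\xi)\,dm_x(\zeta)\qquad\text{for every }x\in T.
\end{equation}
Indeed, $2d(x,[\xi,\zeta])-2d(y,[\xi,\zeta])=B_\xi(x,y)+B_\zeta(x,y)$. So by~\eqref{eq:conf} the right side of~\eqref{eq:PS} does not depend on $x$, and therefore defines a current.

We call $\mu_T(H(e)\times H(f))$ the \emph{weight} of the turn $(e,f)$, and denote by $\kappa(T)$ the least weight of a turn. There are finitely many orbits of turns, so $\kappa(T)>0$.

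\section{Shadows and extremal Lipschitz distortion}

In this section $D\ge3$ is any lower bound for the degrees of the vertices of $T$. The value $D=3$ is always allowed and suffices for Theorem~\ref{thm:main}.

\begin{lem}\label{lem:key}
Let $T\in\cvn$ and let $\partial F_N=U\sqcup V$ with $U$ and $V$ open. Then there is a function $\omega\ge0$ on the vertices of $T$ such that:
\begin{enumerate}
\item[(a)] $\sum_{v\in[\xi,\zeta]}\omega(v)\ge1$ for every $(\xi,\zeta)\in U\times V$;
\item[(b)] $(D-2)\,\kappa(T)\sum_{v}\omega(v)\le\mu_T(U\times V)$.
\end{enumerate}
\end{lem}

\begin{proof}
Root $T$ at a vertex $o$. The \emph{children} of a vertex $v$ are its neighbors that lie farther from $o$. The \emph{shadow} $\Sh(v)$ is the set of endpoints of rays from $o$ through $v$; it is the disjoint union of the shadows of the children of $v$. Put
\[
p(v)=\frac{m_o(U\cap\Sh(v))}{m_o(\Sh(v))},\qquad
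\omega(v)=\max\{p(x)-p(y): x,y\text{ children of }v\}.
\]

(a) The number $p(v)$ is a weighted average of the values of $p$ at the children of $v$. Hence $|p(x)-p(v)|\le\omega(v)$ for each child $x$. List the vertices of $[\xi,\zeta]$ in order as $\dots,x_2,x_1,v,y_1,y_2,\dots$, where $v$ is the one nearest to $o$. Since $U$ and $V$ are open, for large $n$ we have $\Sh(x_n)\subseteq U$ and $\Sh(y_n)\subseteq V$. Therefore
\[
1=p(x_n)-p(y_n)\le\sum_{i=1}^{n-1}\omega(x_i)+\omega(v)+\sum_{i=1}^{n-1}\omega(y_i).
\]

(b) For distinct children $x,y$ of a vertex $v$, put $R_{xy}=\Sh(x)\times\Sh(y)$. Every line in $R_{xy}$ passes through $x,v,y$ in this order, and $v$ is its nearest point to $o$. It follows that the rectangles $R_{xy}$, for all choices of $v,x,y$, are pairwise disjoint. It also follows, by~\eqref{eq:PS}, that on $R_{xy}$ the measure $\mu_T$ is a constant multiple of $m_o\times m_o$. Since $\mu_T(R_{xy})$ is the weight of a turn,
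\begin{equation}\label{eq:rect}
\mu_T\bigl(R_{xy}\cap(U\times V)\bigr)=\mu_T(R_{xy})\,p(x)\bigl(1-p(y)\bigr)\ge\kappa(T)\bigl(p(x)-p(y)\bigr).
\end{equation}
Number the children of $v$ as $z_1,\dots,z_k$ so that $p(z_1)\ge\dots\ge p(z_k)$. Then $k\ge D-1$ and
\[
\sum_{i<j}\bigl(p(z_i)-p(z_j)\bigr)\ge(k-1)\,\omega(v)\ge(D-2)\,\omega(v),
\]
because the pair $(1,k)$ contributes $\omega(v)$, as do the pairs $(1,i)$ and $(i,k)$ together for each $1<i<k$. Summing~\eqref{eq:rect} over the pairs $(z_i,z_j)$ with $i<j$, and then over $v$, gives (b).
\end{proof}

\begin{prop}\label{prop:compare}
For all $T\in\cvve$ and $S\in\cvnbar$,
\[
(D-2)\,\epsilon\,\kappa(T)\,\Lambda(T,S)\le\langle S,\mu_T\rangle\le\Lambda(T,S).
\]
\end{prop}

\begin{proof}
Fix $w\ne1$. For a vertex $v$ of $T$, let $n_v$ be the number of visits to the image of $v$ made by the immersed circuit representing $w$ in $T/F_N$. These visits cut the circuit into essential loops, each of length at least $\epsilon$, so $n_v\le\|w\|_T/\epsilon$. The set $L_v$ of oriented lines through $v$ is the disjoint union of the cylinders of the edges with origin $v$. Hence $\eta_w(L_v)=2n_v$.

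Let $U,V,\omega$ be as in Lemma~\ref{lem:key}. The flip exchanges the disjoint sets $L_v\cap(U\times V)$ and $L_v\cap(V\times U)$, so each has $\eta_w$-measure at most $n_v$. Integrating (a) over $U\times V$ with respect to $\eta_w$, and then using (b), we get
\[
\eta_w(U\times V)\le\sum_v n_v\,\omega(v)\le\frac{\|w\|_T}{(D-2)\,\epsilon\,\kappa(T)}\;\mu_T(U\times V).
\]
Now let $S\in\cvn$. Apply this inequality to $U\times V=\Cyl(e)$ for each $e\in E_S$, multiply by $\ell(e)$, and add. By~\eqref{eq:form} the result is
\[
\|w\|_S\le\frac{\|w\|_T}{(D-2)\,\epsilon\,\kappa(T)}\;\langle S,\mu_T\rangle .
\]
Both sides are continuous in $S$, so this holds for all $S\in\cvnbar$. Dividing by $\|w\|_T$ and taking the supremum over $w$ proves the first inequality. In particular, $\Lambda(T,S)$ is finite.

By the definition of $\Lambda$, we have $\langle S,\mu\rangle\le\Lambda(T,S)\langle T,\mu\rangle$ whenever $\mu$ is a multiple of a counting current. By density the same holds for $\mu=\mu_T$, which is the second inequality.
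\end{proof}

\section{Patterson-Sullivan currents on the thick part}

It remains to bound $\kappa(T)$ from below. This concerns the finite graph $T/F_N$ alone.

\begin{lem}\label{lem:turn}
If $T\in\cvve$, then $\kappa(T)\ge(2N)^{-8N/\epsilon}$.
\end{lem}

\begin{proof}
Since $\langle T,\mu_T\rangle=1$ and $T$ has covolume $1$, formula~\eqref{eq:form} gives an edge $e$ with $\mu_T(\Cyl(e))\ge1$. This number is the sum of the weights of fewer than $2N$ turns $(f,e)$, so some turn has weight at least $1/(2N)$.

Next we compare the weights of different turns. For an oriented edge $e$ with origin $x$, put $a(e)=m_x(H(e))$; this depends only on the orbit of $e$. By~\eqref{eq:PS}, a turn $(e,f)$ has weight $a(e)a(f)$. We use the standard fact that in a finite connected graph with all degrees at least $3$ there is a reduced edge-path with any prescribed first and last oriented edges (see~\cite{KS}). A shortest such path in $T/F_N$ repeats no oriented edge, so its length is at most $2$. Lift it to a path in $T$ with first edge $e$ and last edge $f$, and let $x,y$ be the origins of these edges. Then $H(f)\subseteq H(e)$, and~\eqref{eq:conf} gives
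\[
a(e)\ge m_x(H(f))=\exp\bigl(-h\,d(x,y)\bigr)\,a(f)\ge\exp(-2h)\,a(f).
\]
Thus the weights of any two turns differ by a factor of at most $\exp(4h)$, and $\kappa(T)\ge\exp(-4h)/(2N)$.

Finally, a geodesic edge-path in $T$ of length at most $R$ meets each orbit of vertices at most $R/\epsilon+1$ times, so it has at most $K=(2N-2)(R/\epsilon+1)$ vertices. At most $(2N)^K$ such paths start at a given vertex. Hence $h\le(2N-2)\log(2N)/\epsilon$. As $\epsilon\le1$, we conclude that
\[
\kappa(T)\ge(2N)^{-1-(8N-8)/\epsilon}\ge(2N)^{-8N/\epsilon}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\Lambda(T,S)>0$ because $\|\cdot\|_S$ is not identically zero. Proposition~\ref{prop:compare} with $D=3$ and Lemma~\ref{lem:turn} give the first assertion. The second follows by taking logarithms.
\end{proof}

\section{Generic and extremal stretching factors of automorphisms}

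Let $T_A$ be the Cayley tree of a free basis $A$, with edges of length $1/N$, and put $q=2N-1$. The Patterson-Sullivan measure at a vertex of $T_A$ is a fixed multiple of the uniform measure on the rays from that vertex. So the $\mu_{T_A}$-measure of the set of lines traversing a given reduced path of $k$ edges depends only on $k$. By~\eqref{eq:form} it equals $1$ for $k=1$, and hence $q^{1-k}$ in general. In particular, $\kappa(T_A)=1/q$.

By the law of large numbers for Markov chains, a given reduced word of length $k$ almost surely occurs in the random words $w_n$ with limiting frequency $q^{1-k}/(2N)$. Counting currents record both a word and its inverse, and accordingly $\frac1n\eta_{w_n}\to\frac1N\mu_{T_A}$ almost surely; see~\cite[Proposition~7.3]{Ka06}, where the limit is called the uniform current. Let $T_A\phi$ be the tree with length function $w\mapsto\|\phi(w)\|_A/N$. Then
\begin{equation}\label{eq:factors}
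\lambda_A(\phi)=\langle T_A\phi,\mu_{T_A}\rangle,\qquad\Lambda_A(\phi)=\Lambda(T_A,T_A\phi).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:rho}]
Apply Proposition~\ref{prop:compare} with $T=T_A$, $S=T_A\phi$, $D=2N$ and $\epsilon=1/N$. By~\eqref{eq:factors} we obtain $\rho_N\ge(2N-2)/(Nq)$, which is the lower bound.

For the upper bound we use the same automorphisms as~\cite{KL15}, but take some cancellation into account. Choose distinct $a,b\in A$. For $r\ge1$ let $\phi_r$ send $a$ to $ab^r$ and fix the other elements of $A$, so that $\Lambda_A(\phi_r)\ge r+1$. Let $s_n$ be the number of letters $a^{\pm1}$ in $w_n$, and let $t_n$ be the number of occurrences in $w_n$ of the words $ab^ja^{-1}$ with $j\ne0$. These occurrences do not overlap, and $\phi_r$ fixes each of these words. Hence
\[
\|\phi_r(w_n)\|_A\le n+r(s_n-2t_n).
\]
Almost surely $s_n/n\to1/N$ and
\[
\liminf_{n\to\infty}\frac{t_n}{n}\ge\sum_{j\ne0}\frac{1}{2Nq^{|j|+1}}=\frac1{Nq(q-1)}.
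\]
Therefore $\lambda_A(\phi_r)\le1+\frac rN\bigl(1-\frac2{q(q-1)}\bigr)$. Dividing by $r+1$ and letting $r\to\infty$ gives the upper bound. For $N=2$ both bounds equal $1/3$.
\end{proof}

\section{Open problems}

For $N\ge3$ the two bounds in Theorem~\ref{thm:rho} do not coincide. For instance, they give $4/15\le\rho_3\le3/10$.

\begin{prob}
Is the upper bound in Theorem~\ref{thm:rho} the exact value of $\rho_N$ for every $N\ge 3$?
\end{prob}

\end{document}
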